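\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\tl}{\underline{t}}
\newcommand{\tu}{\bar{t}}
\newcommand{\qs}{q^{\mathrm{sep}}}
\newcommand{\qp}{q^{\mathrm{pool}}}
\newcommand{\ssep}{\sigma^{\mathrm{sep}}}

\title{A Short Proof of Equilibrium Uniqueness\\ in Subsidized Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the market of Candelas, Immorlica, and Lucier, in which privately informed firms pay part of a consumer's inspection cost. Their main theorem says that forward induction selects a single outcome, with exclusion at the bottom, separation in the middle, and pooling only at the full subsidy. We give a short proof. One deviation, priced to leave a pool's average type indifferent, breaks every inspected pool below the cap. A second deviation locates the lowest inspected type, and the payoff identity of auction theory does the rest. The original statement omits a condition that its proof uses: a subsidy is not attributed to a firm that would lose money by paying it. We make this condition explicit and show that the statement is false if it is dropped either on or off the equilibrium path.
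\end{abstract}

\section{Introduction}

A firm that pays to be inspected tells the buyer something about its product. \citet{CIL}, henceforth CIL, study this signal in a model of sequential search. Each firm knows its chance of meeting the consumer's need and offers to cover part of her inspection cost. The game has many equilibria. CIL's main result, their Theorem~2, is that a forward-induction refinement leaves one outcome, that of the \emph{reasonable equilibrium}.

Their proof studies the shape of the subsidy policy. It shows that a gap follows every pool, that reservation indices are monotone off the path, and that a test based on optimistic beliefs removes interior pools. It then excludes interior jumps, derives a differential equation on the separating branch, and finds its boundary condition. Inspection probabilities come from two binomial computations.

We ask two questions. How much of this analysis does the result need? And under exactly what hypothesis is it true?

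Sections~\ref{sec:sorting} and~\ref{sec:unique} answer the first question. Suppose that some types pool below the cap. Consider a slightly larger subsidy, together with just enough extra attention to leave the pool's \emph{average} type indifferent. Better members of the pool gain from this exchange, and every type below the average loses. The consumer must therefore think at least as well of the deviator as of the pool. The deviator is also cheaper to inspect, so it moves ahead of the whole pool, and the deviation pays. This argument applies whether or not the larger subsidy is on the path, so we never locate gaps or compare off-path indices. Once pools are gone, each type's attention is known, and attention determines payments. Jumps need no separate treatment, and nothing is differentiated.

Section~\ref{sec:discussion} answers the second question. Read literally, CIL's Theorem~2 is false, because a firm that is never inspected can promise any subsidy at no cost. CIL's proof sets such promises aside, treating nonnegative margins as a consequence of equilibrium and of the refinement. We state this as a hypothesis, condition~(M), and give a counterexample to the theorem when either half of it is removed. With (M) we obtain the whole conclusion, for every $n\ge2$ and without a density for types. We also verify that the selected outcome survives.

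\paragraph{Relation to the literature.}
The model, the refinement, and the reasonable equilibrium are due to CIL, and theirs is the only earlier proof we know of. The consumer's index rule is from \citet{W}. That optimal search amounts to a static choice of the best option was shown by \citet{KWW}, \citet{A}, and \citet{CDK}. Our Lemma~\ref{lem:consumer} is the Bernoulli case, proved by the accounting argument of \citet{KWW}.

The refinement is a version of criterion D1 \citep{CK,BS}. The idea that D1 breaks a pool through a small upward deviation, so that pooling survives only at the largest signal, goes back to \citet{CK} and \citet{CS}; \citet{R} treats a continuum of types. Those papers have one sender, and we do not invoke their theorems. The payoff identity is from \citet{M}, and a jump to a bid cap at an indifferent type appears in \citet{GMS}. Our contribution is the short route from these ideas to CIL's result, along with the correction to its statement.

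\section{Environment}\label{sec:environment}

There are $n\ge2$ firms. Their types are independent draws from a continuous distribution $F$ with support $[0,1]$. A firm of type $t$ matches the consumer with probability $t$, independently of the others. Inspection costs $c>0$ and reveals whether the firm matches. The first match found ends the search, and is worth $u>0$ to the consumer and $1$ to the firm. Her outside option is worth $0$.

Each firm learns its type and posts a subsidy $s\in[0,c]$. If it is inspected, the consumer pays $c-s$ and the firm pays $ps$, where $p>0$. We call $t-ps$ the firm's \emph{margin}. As in CIL, $pc<1+pu$. Put
\[
\tl=\frac{pc}{1+pu},\qquad\text{so that}\qquad u\tl=c-\tl/p\quad\text{and}\quad 0<\tl<\min\{1,pc\}.
\]
At type $\tl$, the break-even subsidy makes inspection just worthwhile.\footnote{CIL write the cutoff for $u=1$. Their formulas presuppose that $p>0$ and that $F$ has no atoms.} We use ``increasing'' in the weak sense.

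\subsection{Equilibrium Concept}

All firms use one measurable subsidy policy $\sigma:[0,1]\to[0,c]$. A subsidy is \emph{on path} if some type offers it. The consumer holds a belief $\mu(s)$, with mean $\tau(s)$, about any firm that offers $s$; beliefs are independent across firms. Her inspection policy $\iota$ maps each subsidy profile to a lottery over \emph{rules}, that is, orderings of the firms and the outside option. The pair $(\iota,\mu)$ is a \emph{continuation} of $\sigma$ if:
\begin{enumerate}[label=(\roman*),nosep]
\item $\iota$ uses only rules that are optimal under $\mu$;
\item $\iota$ is exchangeable, meaning that it ignores the names of the firms;
\item for on-path $s$, the belief $\mu(s)$ is concentrated on $\sigma^{-1}(s)$, and equals $F$ conditioned on that set if the set has positive mass.
\end{enumerate}
The \emph{attention} $q(s)$ is the probability that a firm offering $s$ is inspected when its rivals follow $\sigma$. An \emph{equilibrium} is a policy and a continuation such that $\sigma(t)$ maximizes $(t-ps)q(s)$ for every $t$. Write
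\[
Q(t)=q(\sigma(t)),\qquad U(t)=(t-p\sigma(t))\,Q(t),
\]
and call type $t$ \emph{inspected} if $Q(t)>0$. A zero subsidy is always feasible, so $U\ge0$, and inspected types have nonnegative margins. The \emph{outcome} is the joint distribution of the types, the sequence of inspections, and the subsidies paid.

\subsection{Equilibrium Refinement}

Fix an equilibrium. Given a subsidy $s$ and an attention level $a\in[0,1]$, say that type $t$ \emph{gains} from $(s,a)$ if $(t-ps)a>U(t)$, and \emph{loses} if $(t-ps)a<U(t)$. The level $a$ is \emph{attainable} at $s$ if some continuation of $\sigma$ gives $s$ that attention.

\begin{definition}
Type $t$ is \emph{dominated} at an off-path subsidy $s$ if there is a type $t'$ that gains at every attainable level at which $t$ does not lose. The equilibrium \emph{passes the refinement} if, for every off-path $s$, the support of $\mu(s)$ contains no dominated type.
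\end{definition}

This is the refinement in CIL's Definitions~2 and~3. Their separate clause for a type that loses at every attainable level is the case in which the requirement on $t'$ is vacuous.

Call $s$ \emph{relevant} if it is on path, or if some type gains from it at some attainable level. The margin condition is
\begin{equation}
\mu(s)\text{ is concentrated on }\{t: t\ge ps\}\text{ at every relevant }s. \tag{M}
\end{equation}
It asks the consumer to disregard weakly dominated offers: a negative margin never earns more than zero, and earns less whenever it draws attention. On the path, (M) holds as soon as $p\sigma(t)\le t$ for all $t$.

\section{Sorting and Attention}\label{sec:sorting}

Who receives attention, and what do they pay for it? Two standard facts suffice. Both are proved in Appendix~\ref{app:sorting}.

\subsection{Consumer Search}

Give a firm that offers $s$ the \emph{index}
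\[
r(s)=u-\frac{c-s}{\tau(s)},
\]
with $r(s)=-\infty$ if $\tau(s)=0$, and give the outside option index $0$. The \emph{available} options are the outside option and the firms that would match if inspected. The \emph{chosen} option is the one at which search ends.

\begin{lemma}\label{lem:consumer}
\begin{enumerate}[label=(\roman*),nosep]
\item A rule is optimal if and only if, with probability one under the consumer's beliefs, she chooses an available option of highest index and never pays to inspect a firm with $\tau=0$. Searching in descending order of index is optimal, however ties are broken.
\item Fix a continuation. If $\tau(s)>0$, then $q(s)$ is the probability that a firm offering $s$ is chosen given that it matches, and in that event the choice almost surely goes to an available option of highest index. If $\tau(s)=0$ and $s<c$, then $q(s)=0$.
\end{enumerate}
\end{lemma}

With positive probability no rival matches. Hence, whenever $\tau(s)>0$,
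\begin{equation}\label{eq:sign}
r(s)>0\ \Longrightarrow\ q(s)>0\ \Longrightarrow\ r(s)\ge0.
\end{equation}
By the \emph{index policy} we mean inspecting the firms of positive index in descending order, with uniform tie-breaking.

\subsection{Firm Incentives}

\begin{lemma}\label{lem:firm}
In any equilibrium, $Q$ is increasing, $U(t)=\int_0^tQ(x)\,dx$, and $\sigma$ is increasing on the set of inspected types. Conversely, if $Q$ is increasing and $U(t)=\int_0^tQ(x)\,dx$, then no type profits from imitating another.
\end{lemma}

\section{Equilibrium Uniqueness}\label{sec:unique}

We first describe CIL's outcome and then show that no other survives.

\subsection{The Reasonable Outcome}

A given rival has type above $t$ and matches with probability $1-g(t)$, where
\[
g(t)=1-\int_t^1x\,dF(x).
\]
Define
\[
\qs=g^{n-1},\qquad \qp=\frac{1+g+\dots+g^{n-1}}{n}.
\]
Both functions are positive, continuous, and strictly increasing. They equal $1$ at $t=1$, and $\qp>\qs$ elsewhere.\footnote{Our $\qp$ is the closed form of CIL's binomial expression for the attention of a firm in the top pool; see Step~3 below.} For $t\ge\tl$, set
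\[
\ssep(t)=\frac tp-\frac{\int_{\tl}^t\qs(x)\,dx}{p\,\qs(t)},
\qquad
H(t)=(t-pc)\,\qp(t)-\int_{\tl}^t\qs(x)\,dx.
\]
The function $H$ compares the profit from being the lowest member of a pool at $c$ with the profit from separating. It satisfies $H(1)=p(\ssep(1)-c)$, and for $pc\le x<y\le1$,
\begin{equation}\label{eq:H}
H(y)-H(x)\ \ge\ (y-x)\,\qp(y)-\int_x^y\qs(z)\,dz\ >\ 0.
\end{equation}
If $H(1)\le0$, let $\tu=1$. Otherwise $pc<1$ and $H(pc)<0$, and we let $\tu$ be the unique zero of $H$ in $(pc,1)$.

\begin{definition}
The \emph{reasonable outcome} is the one produced by Bayes' rule, the index policy, and the subsidy policy
\[
\sigma^*(t)=
\begin{cases}
0,& t<\tl,\\
\ssep(t),& \tl\le t\le\tu,\\
c,& t>\tu.
\end{cases}
\]
\end{definition}

\begin{lemma}\label{lem:exist}
The reasonable outcome arises in an equilibrium that passes the refinement and satisfies \textup{(M)}.
\end{lemma}

The verification is in Appendix~\ref{app:exist}. The uniqueness proof does not use it.

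\subsection{Equilibrium Selection}

\begin{theorem}\label{thm:main}
For $n\ge2$, every equilibrium that passes the refinement and satisfies \textup{(M)} induces the reasonable outcome.
\end{theorem}

Fix such an equilibrium. The refinement enters only through the next lemma, which treats on-path and off-path subsidies alike.

\begin{lemma}\label{lem:test}
Suppose that some type gains from $(s,a)$, and that $a$ is attainable if $s$ is off path. Then $q(s)<a$, and $\mu(s)$ puts no mass on the types that lose from $(s,a)$.
\end{lemma}

\begin{proof}
A type $t'$ that gains has a positive margin, so it also gains at every level above $a$. It cannot gain at $q(s)$, so $q(s)<a$. Since $s$ is relevant, (M) disposes of the types below $ps$. A type $t\ge ps$ that loses at $a$ also loses at every lower level. If $s$ is on path, such a type does not offer $s$, because it loses at $q(s)$. If $s$ is off path, it is dominated by $t'$.
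\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: no inspected pool lies below the cap.}
Suppose that a positive mass of types offers $s_0<c$ and receives attention $q_0>0$. These types are all at least $ps_0$, and $F$ has no atoms. So their mean $\tau_0$ exceeds $ps_0$, and some of them exceed $\tau_0$. By \eqref{eq:sign}, $r(s_0)\ge0$.

Let $q_1$ be the probability that no rival with index above $r(s_0)$ matches. A member of the pool is chosen only in that event. The event includes the case, of positive probability, in which all rivals offer $s_0$ and match, and there the member is chosen with probability at most $1/n$. Thus $q_0<q_1$.

Take $s\in(s_0,c)$ so close to $s_0$ that
\[
a=q_0\,\frac{\tau_0-ps_0}{\tau_0-ps}
\]
lies in $(q_0,q_1)$. For every $t$,
\[
(t-ps)\,a-(t-ps_0)\,q_0=(t-\tau_0)(a-q_0).
\]
We have $U(t)\ge(t-ps_0)q_0$, with equality in the pool. So the members of the pool above $\tau_0$ gain from $(s,a)$, and all types below $\tau_0$ lose.

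If $s$ is off path, then $a$ is attainable. To see this, change the belief at $s$ to a point mass at $\tau_0(c-s)/(c-s_0)\in(0,1)$, which gives $s$ the same index as $s_0$. By Lemma~\ref{lem:consumer}(i), it is then optimal to treat $s$ exactly as $s_0$ is treated, which yields attention $q_0$. It is also optimal to search by descending index and break all ties in favor of $s$, which yields $q_1$. A mixture of the two yields $a$.

Lemma~\ref{lem:test} now gives $q(s)<a$ and $\tau(s)\ge\tau_0$. The second inequality implies $r(s)>r(s_0)\ge0$. By Lemma~\ref{lem:consumer}(ii), $q(s)\ge q_1>a$, a contradiction.

\medskip\noindent
\emph{Step 2: every type above $\tl$ is inspected.}
Suppose that $t>\tl$ and $U(t)=0$. Choose $s<c$ with $\tl<ps<t$. Since $u\cdot ps>c-s$, any belief with mean at least $ps$ gives $s$ a positive index. It then gives $s$ positive attention, from which $t$ gains. So $s$ is relevant, whether or not it is on path. By (M), the equilibrium belief at $s$ has mean at least $ps$, and $t$ has a profitable deviation, a contradiction.

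\medskip\noindent
\emph{Step 3: attention.}
Let $t_0\le\tl$ be the infimum of the inspected types. If two inspected types offer the same subsidy, then by Lemma~\ref{lem:firm} so do all types between them, and by Step~1 that subsidy is $c$. Hence there is a $t_1\le 1$ such that types in $(t_1,1]$ offer $c$, while types in $(t_0,t_1)$ offer strictly increasing subsidies below $c$ that reveal them. Inspected types have nonnegative margins, so $t_1\ge\min\{1,pc\}>t_0$.

For $t\in(t_0,t_1)$, the index $u-(c-\sigma(t))/t$ is nonnegative by \eqref{eq:sign}. Therefore $ut\ge c-\sigma(t)\ge c-t/p$, which means $t\ge\tl$. It follows that $t_0=\tl$.

On $(\tl,t_1)$ the index is strictly increasing, hence positive, and it is less than $u$. Types above $t_1$ have index $u$, and uninspected types have index at most $0$. So a matching firm of type $t\in(\tl,t_1)$ is chosen exactly when no better rival matches, and
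\[
Q(t)=\qs(t)\qquad\text{on }(\tl,t_1).
\]
If $t_1<1$, a member of the top pool is chosen exactly when some member matches. By symmetry among the $n$ firms,
\[
n\,(1-g(t_1))\,q(c)=1-g(t_1)^n,\qquad\text{that is,}\qquad q(c)=\qp(t_1).
\]

\medskip\noindent
\emph{Step 4: subsidies.}
On $(\tl,t_1)$, Lemma~\ref{lem:firm} reads $(t-p\sigma(t))\,\qs(t)=\int_{\tl}^t\qs(x)\,dx$, so $\sigma=\ssep$ there. If $t_1=1$, then $\ssep(1)\le c$ by continuity, so $H(1)\le0$ and $\tu=1$. If $t_1<1$, then $t_1\ge pc$, and continuity of $U$ at $t_1$ says that $H(t_1)=0$. By \eqref{eq:H}, $H(1)>0$ and $t_1=\tu$.

Thus types below $\tl$ are not inspected, and $\sigma=\sigma^*$ above $\tl$, except perhaps at the single type $\tu$. By Lemma~\ref{lem:consumer} and exchangeability, the firms above $\tl$ are almost surely searched according to the index policy. This is the reasonable outcome.
\end{proof}

\section{Discussion: The Margin Condition}\label{sec:discussion}

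CIL use both halves of (M) without assuming them. On the path, the proof of their Claim~2 infers $t-p\sigma(t)\ge0$ from the feasibility of a zero subsidy. That inference is valid only for inspected types. Off the path, their proof of the lower cutoff (Appendix~C) excludes types with negative margins at a subsidy that receives no attention. The refinement does not justify this, for the following reason.

At any off-path subsidy, a point mass at type $0$ makes zero attention attainable. At that level nobody gains, and a type with zero profit does not lose. Consequently,
\begin{equation}\label{eq:zero}
\text{a type with }U(t)=0\text{ is never dominated.}
\end{equation}
In each example below, the consumer uses the index policy and attributes off-path subsidies to type $0$. By \eqref{eq:zero}, both examples pass the refinement.

\begin{example}[(M) fails only off the path]
For any parameters, let all types offer zero. A positive subsidy draws no attention, so this is an equilibrium, as CIL observe. All margins on the path are nonnegative. No subsidy is ever paid, so the outcome is not the reasonable one.
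\end{example}

\begin{example}[(M) fails only on the path]
Let $n=2$, let $F$ be uniform, and let $u=p=c=1$, so that $\tl=1/2$. Define
\[
\sigma(t)=\min\{6t,\,3/5\}\quad\text{for }t\le3/5,
\qquad
\sigma(t)=t-\frac{\int_{3/5}^t\qs(x)\,dx}{\qs(t)}\quad\text{for }t>3/5.
\]
This policy is continuous and increasing. Types below $1/10$ are revealed, and types in $[1/10,3/5]$ pool with mean $7/20$. In both cases the posterior mean is below the net cost, which is at least $2/5$, so these types are not inspected. Types above $3/5$ are revealed and have positive, strictly increasing indices, so they receive attention $\qs$. By Lemma~\ref{lem:firm}, no type profits from imitation.

Every off-path subsidy exceeds $\sigma(1)$, which already receives attention $1$. No type gains from such a subsidy under any belief. We therefore have an equilibrium, and it never inspects the types in $(1/2,3/5)$. Since it remains an equilibrium under arbitrary off-path beliefs, a different choice of those beliefs cannot take the place of (M).
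\end{example}

\section{Concluding Remarks}

The proof separates three forces. Forward induction breaks the pools below the cap. The margin condition brings in every type that can afford to make inspection worthwhile. Incentive compatibility then fixes the subsidies, as it fixes bids in an auction with a reserve price and a cap. Analyses that rely on the uniqueness of the reasonable outcome should include the margin condition in the solution concept.

\begin{thebibliography}{99}
\small
\bibitem[Armstrong(2017)]{A}
Armstrong, M. 2017. ``Ordered Consumer Search.'' \emph{Journal of the European Economic Association} 15: 989--1024.

\bibitem[Banks and Sobel(1987)]{BS}
Banks, J., and J. Sobel. 1987. ``Equilibrium Selection in Signaling Games.'' \emph{Econometrica} 55: 647--661.

\bibitem[Candelas, Immorlica, and Lucier(2026)]{CIL}
Candelas, S., N. Immorlica, and B. Lucier. 2026. ``Subsidizing Sequential Search.'' arXiv:2605.28985.

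\bibitem[Cho and Kreps(1987)]{CK}
Cho, I.-K., and D. Kreps. 1987. ``Signaling Games and Stable Equilibria.'' \emph{Quarterly Journal of Economics} 102: 179--221.

\bibitem[Cho and Sobel(1990)]{CS}
Cho, I.-K., and J. Sobel. 1990. ``Strategic Stability and Uniqueness in Signaling Games.'' \emph{Journal of Economic Theory} 50: 381--413.

\bibitem[Choi, Dai, and Kim(2018)]{CDK}
Choi, M., A. Y. Dai, and K. Kim. 2018. ``Consumer Search and Price Competition.'' \emph{Econometrica} 86: 1257--1281.

\bibitem[Gavious, Moldovanu, and Sela(2002)]{GMS}
Gavious, A., B. Moldovanu, and A. Sela. 2002. ``Bid Costs and Endogenous Bid Caps.'' \emph{RAND Journal of Economics} 33: 709--722.

\bibitem[Kleinberg, Waggoner, and Weyl(2016)]{KWW}
Kleinberg, R., B. Waggoner, and E. G. Weyl. 2016. ``Descending Price Optimally Coordinates Search.'' arXiv:1603.07682.

\bibitem[Myerson(1981)]{M}
Myerson, R. 1981. ``Optimal Auction Design.'' \emph{Mathematics of Operations Research} 6: 58--73.

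\bibitem[Ramey(1996)]{R}
Ramey, G. 1996. ``D1 Signaling Equilibria with Multiple Signals and a Continuum of Types.'' \emph{Journal of Economic Theory} 69: 508--531.

\bibitem[Weitzman(1979)]{W}
Weitzman, M. 1979. ``Optimal Search for the Best Alternative.'' \emph{Econometrica} 47: 641--654.
\end{thebibliography}

\appendix

\section{Omitted proofs for Section~\ref{sec:sorting}}\label{app:sorting}

\begin{proof}[Proof of Lemma~\ref{lem:consumer}]
(i) Whether a rule inspects firm $j$ is independent of whether $j$ matches. If $\tau(s_j)>0$, firm $j$ therefore contributes
\[
\Pr(j\text{ is inspected})\,\bigl(u\tau(s_j)-c+s_j\bigr)=\Pr(j\text{ is chosen})\,r(s_j)
\]
to the consumer's expected payoff. A firm with $\tau(s_j)=0$ contributes only its cost. So her payoff is at most the expectation of the highest available index, with equality exactly under the stated conditions. Descending search meets those conditions.

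(ii) A firm is inspected exactly when it would be chosen if it matched. It remains to pass from the consumer's beliefs to true probabilities. An on-path belief with mean $0$ or $1$ is a point mass. It can occur only at $\sigma(0)$ or $\sigma(1)$, and only if that subsidy is offered with probability zero. So almost surely every rival has posterior mean in $(0,1)$, and the consumer assigns positive probability to every pattern of matches among the rivals. Part~(i) then applies to each pattern, which gives both claims.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:firm}]
Type $t$ earns $U(x)+(t-x)Q(x)$ by imitating type $x$. So no imitation is profitable if and only if, for all $x<y$,
\[
(y-x)\,Q(x)\le U(y)-U(x)\le(y-x)\,Q(y).
\]
These inequalities force $Q$ to be increasing. Summing them over fine partitions gives $U(t)-U(0)=\int_0^tQ(x)\,dx$, and $U(0)=0$ in equilibrium. Conversely, monotonicity and the integral formula imply the inequalities.

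Finally, let $x<y$ be inspected types in an equilibrium. If $\sigma(y)<\sigma(x)$, then by imitating $y$, type $x$ would strictly raise its nonnegative margin without lowering its positive attention. Hence $\sigma(x)\le\sigma(y)$.
\end{proof}

\section{Omitted proof for Section~\ref{sec:unique}}\label{app:exist}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
Use $\sigma^*$, Bayes' rule, and the index policy, and attribute every off-path subsidy to type $\tl$. (CIL use other off-path beliefs; the outcome is the same.) The identity
\[
p\,\ssep(t)=\tl+\int_{\tl}^t\Bigl(1-\frac{\qs(x)}{\qs(t)}\Bigr)dx
\]
shows that $\ssep$ increases strictly from $\tl/p$. If $\tu=1$, then $\ssep(1)\le c$. If $\tu<1$, then
\[
(\tu-p\,\ssep(\tu))\,\qs(\tu)=(\tu-pc)\,\qp(\tu)>(\tu-pc)\,\qs(\tu),
\]
so $\ssep(\tu)<c$. Thus $\sigma^*$ is feasible and reveals the types in $[\tl,\tu]$.

The index is negative at subsidy $0$, is zero at $\tl/p$, and increases strictly over the higher on-path subsidies. The counting in Step~3 gives $Q=0$ on $[0,\tl]$, $Q=\qs$ on $(\tl,\tu]$, and $Q=\qp(\tu)$ above $\tu$. This function is increasing, and $U(t)=\int_0^tQ(x)\,dx$ by the definitions of $\ssep$ and $\tu$. By Lemma~\ref{lem:firm}, no imitation is profitable.

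An off-path subsidy $s$ lies below $\tl/p$ or above $\ssep(\tu)$. In the first case its index is negative, so it draws no attention, and the belief respects (M) because $\tl>ps$. In the second case every attainable level is at most $\qs(\tu)$. This is trivial if $\tu=1$. If $\tu<1$, then $s<c$, so by Lemma~\ref{lem:consumer} the firm is inspected only if no member of the top pool matches. The cheaper subsidy $\ssep(\tu)$ already receives $\qs(\tu)$. Hence no type gains from $s$ under any continuation, and $s$ is not relevant.

We therefore have an equilibrium. All margins on the path are nonnegative, so it satisfies (M). Since $U(\tl)=0$, it passes the refinement by \eqref{eq:zero}.
\end{proof}

\end{document}
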